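\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[top=2.5cm,right=2.4cm,left=2.4cm,bottom=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WP}{\mathbb{P}}
\newcommand{\mv}{\underline}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\inner}[1]{\big\langle #1\big\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\title[Orthants and quantum weighted projective spaces]{Orthants and Fredholm modules for\\ quantum weighted projective spaces}
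\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58B34; Secondary: 19K33, 58B32}
\keywords{Fredholm modules, quantum weighted projective spaces, quantum lens spaces, quantum principal bundles}

\begin{document}

\begin{abstract}
For a class of quantum weighted projective spaces, D'Andrea and Landi constructed Fredholm modules and proved them linearly independent in K-homology. They also showed that these spaces carry non-trivial circle bundles whose total spaces are quantum lens spaces. We give a short proof of both results, valid for all weights. The quantum sphere acts on pairs of adjacent orthants of a lattice, and the Fredholm modules are obtained by cutting with a hyperplane. No generators of the invariant algebra are needed, and every index that occurs is a count of lattice points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
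\setlength{\parskip}{4pt}

\section{Introduction}

The subject of this note is the index theory of quantum weighted projective spaces. Let $\mv\ell=(\ell_0,\ldots,\ell_n)$ be a weight vector, that is a list of positive integers. Giving degree $\ell_i$ to the generator $z_i$ defines a grading on the coordinate algebra of the quantum sphere $S^{2n+1}_q$. The part of degree zero is the coordinate algebra of the quantum weighted projective space $\WP_q(\mv\ell)$.

The case $n=1$ is treated in \cite{BF12,AKL16}, and that of equal weights in \cite{DL10}. In \cite{DL15}, D'Andrea and Landi considered the weight vectors
$$
\mv\ell=\mv p^{\,\sharp}\;,\qquad\text{meaning}\quad \ell_i=p/p_i\;,\quad p=p_0\cdots p_n\;,\quad p_0,\ldots,p_n\ \text{pairwise coprime}.
$$
They constructed $1$-summable Fredholm modules $\FF_{h,\mv r}$, labelled by $0\leq h\leq n$ and by integers $0\leq r_i<p_i$ ($0\le i<h$). Their main theorem \cite[Thm.~9.2]{DL15} states that these are linearly independent in K-homology. They also proved that the lens space $L_q(p;\mv\ell)$ is a non-trivial circle bundle over $\WP_q(\mv\ell)$. Brzezi\'nski and Fairfax \cite{BF15} observed that the principality argument covers all weights, and gave Fredholm modules for $\mv\ell=(1,\ldots,1,\ell_n)$. Under a coprimality hypothesis the K-groups were computed in \cite{BS18}.

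The modules of \cite{DL10,DL15} come from two representations whose difference is of trace class on invariant elements, but not on the generators of the total space. One therefore has to find generators of the invariant algebra first, and this is where the restriction on the weights enters. We use one more lattice coordinate. The two representations can then be compared on the $z_i$ themselves, and the weights only serve to select a hyperplane in the lattice.

After fixing notations in \S\ref{sec:spaces}, we define the representations in \S\ref{sec:reps}. The Fredholm modules are built in \S\ref{sec:fred}, where we also identify them with those of \cite{DL15} when $\mv\ell=\mv p^{\,\sharp}$. Linear independence is Theorem~\ref{thm:main} in \S\ref{sec:Khom}. Its proof rests only on one estimate (Proposition~\ref{prop:est}) and one fact about spectra (Lemma~\ref{lemma:spec}).

The two sections in between are not used for that theorem. In \S\ref{sec:triples} we recover the spectral triples. In \S\ref{sec:bundles} principality follows from the pigeonhole principle, in place of the Nullstellensatz. Cyclicity of the trace then gives the pairing of all the modules with all the line bundles. In \cite{DL15} one line bundle is paired with the modules having $h=1$, by means of $q$-binomial identities and a limit $q\to0$.

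Several ingredients are borrowed. The alternating sum of representations and the elementary inequality behind Proposition~\ref{prop:est} come from \cite{DL10}, which also uses a triangular matrix of pairings. The projections of \S\ref{sec:Khom} are those of \cite{DL15}. The representation of the sphere on $\ell^2(\N^k\times\Z)$ is in \cite{HS02}; see also \cite{CP07}. The arrangement of orthants imitates the Laurent monomial bases of the Cousin complex of a projective space (cf.~\cite{Ke78}), although nothing from that theory is used.

\smallskip

\noindent\textit{General notations.}
Throughout, $n\geq1$, $0<q<1$ and $0\in\N$. Underlined vectors are indexed from $0$, and $\mv\epsilon_i$ is the $i$-th unit vector. For an integer vector $\mv a$ with at most $n+1$ components we put
$$
\deg\mv a:=\sum\nolimits_i\ell_ia_i\;,\qquad
\sigma_k(\mv a):=\sum\nolimits_{i<k}a_i\;,\qquad
|\mv a|_+:=\sum\nolimits_i\max(a_i,0)\;.
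$$
Representations are $*$-representations, not necessarily unital. Statements in \cite{DL15} are numbered as in its arXiv version of February 2015.

\section{Quantum spheres and their weighted quotients}\label{sec:spaces}

Let $A=\OO(S^{2n+1}_q)$ be the unital $*$-algebra with generators $z_0,\ldots,z_n$ and the following relations \cite{VS91}, where $X_i:=\sum_{j\geq i}z_jz_j^*$ and $X_{n+1}:=0$:
\begin{subequations}
\begin{gather}
z_jz_i=q\,z_iz_j\quad(i<j)\;,\qquad\quad z_i^*z_j=q\,z_jz_i^*\quad(i\neq j)\;,\label{eq:relA}\\
z_i^*z_i=X_i-q^2X_{i+1}\;,\qquad\quad X_0=1\;.\label{eq:relB}
\end{gather}
\end{subequations}
By \eqref{eq:relA}, $(z_lz_l^*)z_i$ equals $q^2z_i(z_lz_l^*)$ if $i<l$, and $z_i(z_lz_l^*)$ if $i>l$. Since $X_j=1-\sum_{l<j}z_lz_l^*$, we get
\begin{equation}\label{eq:Xz}
X_jz_i=q^2z_iX_j\quad(i<j)\;,\qquad\quad X_jz_i=z_iX_j\quad(i\geq j)\;.
\end{equation}
In particular $X_j$ commutes with every $z_iz_i^*$, so the $X_j$ commute with one another.

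Fix any weight vector $\mv\ell$. Give $z_i$ degree $\ell_i$ and $z_i^*$ degree $-\ell_i$. Then $A=\bigoplus_{e\in\Z}A_e$, where $A_e$ is spanned by the words of degree $e$ in the $z_i$ and $z_i^*$. By definition,
$$
\OO(\WP_q(\mv\ell))=A_0\;,\qquad\quad\OO(L_q(p;\mv\ell))=\bigoplus\nolimits_{j\in\Z}A_{jp}\;,
$$
and $C(\WP_q(\mv\ell))$ is the closure of $A_0$ in the universal $C^*$-algebra $C(S^{2n+1}_q)$ of $A$.

\section{Representations on orthants}\label{sec:reps}

Fix $0\leq h\leq n$, and let $\ket{\mv a}$ be the standard basis of $\ell^2(\Z^{h+1})$. Consider the disjoint orthants
$$
O_k:=\big\{\mv a\in\Z^{h+1}:\ a_i\geq0\ \text{for}\ i<k,\ \ a_i<0\ \text{for}\ i\geq k\big\}\;,\qquad 0\leq k\leq h+1\;.
$$
For $0\le k\le h$ put $\Lambda_k:=O_k\cup O_{k+1}=\N^k\times\Z\times\Z_{<0}^{\,h-k}$.

\begin{df}
For $0\leq k\leq h$, the representation $\pi_k$ of $A$ on $\ell^2(\Z^{h+1})$ is zero on $\ket{\mv a}$ if $\mv a\notin\Lambda_k$. For $\mv a\in\Lambda_k$ it is given by $\pi_k(1)\ket{\mv a}=\ket{\mv a}$ and
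\begin{equation}\label{eq:rep}
\pi_k(z_i)\ket{\mv a}=
\begin{cases}
q^{\sigma_i(\mv a)}\sqrt{1-q^{2a_i+2}}\;\ket{\mv a+\mv\epsilon_i}&\text{if }i<k,\\[2pt]
q^{\sigma_k(\mv a)}\,\ket{\mv a+\mv\epsilon_k}&\text{if }i=k,\\[2pt]
0&\text{if }i>k.
\end{cases}
\end{equation}
\end{df}

Let us check the relations. For $i<j$, the coefficient of $z_j$ depends on $a_i$ only through a factor $q^{a_i}$, and that of $z_i$ does not depend on $a_j$. This gives \eqref{eq:relA}. A telescopic sum shows that, on $\ell^2(\Lambda_k)$,
\begin{equation}\label{eq:X}
\pi_k(X_i)\ket{\mv a}=q^{2\sigma_i(\mv a)}\ket{\mv a}\quad(i\leq k)\;,\qquad\quad\pi_k(X_i)=0\quad(i>k)\;,
\end{equation}
and \eqref{eq:relB} follows.

The sets $\Lambda_k$ with $k$ of a given parity are disjoint. Hence
$$
\pi_+:=\sum\nolimits_{k\ \mathrm{even}}\pi_k\qquad\text{and}\qquad\pi_-:=\sum\nolimits_{k\ \mathrm{odd}}\pi_k
$$
are representations. Their difference $\Delta:=\pi_+-\pi_-$ satisfies
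\begin{equation}\label{eq:Leibniz}
\Delta(xy)=\Delta(x)\pi_+(y)+\pi_-(x)\Delta(y)=\pi_+(x)\Delta(y)+\Delta(x)\pi_-(y)\;.
\end{equation}

\section{Fredholm modules}\label{sec:fred}

For $d\in\Z$ let $Z_d:=\{\mv a\in\Z^{h+1}:\deg\mv a=d\}$ and $\HH_d:=\ell^2(Z_d)$. In each of our representations, $A_e$ maps $\HH_d$ to $\HH_{d+e}$. The weights being positive, $Z_d$ meets $O_0$ and $O_{h+1}$ in finite sets. Moreover, on $Z_d$ we have
$$
\sum\nolimits_{a_i<0}|a_i|\leq\sum\nolimits_{a_i<0}\ell_i|a_i|=\sum\nolimits_{a_i>0}\ell_ia_i-d\leq(\max\nolimits_i\ell_i)\,|\mv a|_+-d\;.
$$
So the function $q^{|\mv a|_+}$ on $Z_d$ decays exponentially in $\sum_i|a_i|$.

\begin{prop}\label{prop:est}
For every $x\in A$ and $d\in\Z$ there is a constant $C$ such that
$$
\big\|\Delta(x)\ket{\mv a}\big\|\leq C\,q^{|\mv a|_+}\qquad\text{for all }\mv a\in Z_d\;.
$$
In particular, the restriction of $\Delta(x)$ to $\HH_d$ is of trace class.
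\end{prop}

\begin{proof}
We can ignore the finitely many points in $O_0\cup O_{h+1}$, as well as the points outside all the $O_k$, where $\Delta(x)$ vanishes. Let $\mv a\in O_k$ with $1\leq k\leq h$. Then $|\mv a|_+=\sigma_k(\mv a)$ and
$$
\Delta(x)\ket{\mv a}=\pm\big(\pi_k(x)-\pi_{k-1}(x)\big)\ket{\mv a}\;.
$$
By \eqref{eq:rep} this is zero for $x=1$ and for $x=z_i$ with $i\neq k-1,k$. For $x=z_k$ its norm is $q^{\sigma_k(\mv a)}$, and for $x=z_{k-1}$ its norm is
$$
q^{\sigma_{k-1}(\mv a)}\Big(1-\sqrt{1-q^{2a_{k-1}+2}}\,\Big)\leq q^{\sigma_{k-1}(\mv a)}q^{a_{k-1}}=q^{\sigma_k(\mv a)}\;.
$$
So the estimate holds, for all $d$, when $x$ is $1$ or $z_i$.

Now $\pi_\pm(z_i)$ are weighted shifts by $\mv\epsilon_i$ with bounded coefficients. A step $\pm\mv\epsilon_i$ takes one hyperplane to another and changes $|\mv a|_+$ by at most $1$. Hence the estimate passes to $\Delta(z_i^*)=\Delta(z_i)^*$, and then to all words by \eqref{eq:Leibniz} and induction on the length.

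Finally, an operator $T$ on $\HH_d$ with $\sum_{\mv a}\|T\ket{\mv a}\|<\infty$ is a sum of rank one operators that converges in trace norm.
\end{proof}

Thus $\HH_d\oplus\HH_d$, with the representation $\pi_+\oplus\pi_-$ and the operator $F$ that exchanges the summands, is a $1$-summable even Fredholm module over $A_0$. We call it $\FF_h(d)$. By continuity it defines a class in $K^0(C(\WP_q(\mv\ell)))$. For $\mv r\in\N^h$ we set
$$
\FF_{h,\mv r}:=\FF_h(\deg\mv r-\ell_h)\;.
$$

We use the index pairing in its standard form \cite[\S IV.1]{Co94}. For a projection $P\in C(\WP_q(\mv\ell))$, the integer $\inner{\FF_h(d),[P]}$ is the index of $\pi_-(P):\pi_+(P)\HH_d\to\pi_-(P)\HH_d$. For an idempotent matrix $E$ over $A_0$, the pairing is $\tau_d(\sum_\alpha E_{\alpha\alpha})$, where $\tau_d(x):=\Tr_{\HH_d}\Delta(x)$.

\subsection{The weight vectors \texorpdfstring{$\mv p^{\,\sharp}$}{p\#}}

Let $\mv\ell=\mv p^{\,\sharp}$ and $0\leq r_i<p_i$ for $i<h$. We recall the module of \cite[\S5]{DL15} with labels $h,\mv r$. It is formed as above from the even and odd sums of $h+1$ representations on $\ell^2(\N^h)$. The $k$-th one is supported on the basis vectors $\ket{m_1,\ldots,m_h}$ with
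\begin{equation}\label{eq:DL}
0\leq m_1\leq\ldots\leq m_k\;,\qquad m_{k+1}>\ldots>m_h\geq0\;.
\end{equation}
It leaves $m_{k+1},\ldots,m_h$ fixed. On the variables $a_i=p_i(m_{i+1}-m_i)+r_i$ (where $i<k$ and $m_0=0$) it acts by \eqref{eq:rep}, with the shift $\mv\epsilon_k$ omitted.\footnote{This is how the representations are derived in \cite[\S4]{DL15}. The resulting formulas for $z_i^{p_i}$ are printed there without a factor $p_i$ in one exponent and without $r_i$ under the square root.}

\begin{lemma}\label{lemma:same}
This module is $\FF_{h,\mv r}$, up to a summand on which the algebra acts as zero. In particular the two have the same K-homology class.
\end{lemma}

\begin{proof}
Put $r_h:=p_h-1$, so that the relevant degree is $d=\sum_{i\leq h}\ell_ir_i-p$. The number $p_i$ is prime to $\ell_i$ and divides all the other weights. Hence, for any $j\in\Z$, the points of $Z_{d+jp}$ are exactly those given by
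\begin{equation}\label{eq:b}
a_i=p_ib_i+r_i\;,\qquad\mv b\in\Z^{h+1}\;,\qquad b_0+\ldots+b_h=j-1\;.
\end{equation}
Note that $a_i\geq0$ if and only if $b_i\geq0$. Take $j=0$ and set
$$
m_i:=b_0+\ldots+b_{i-1}=-1-(b_i+\ldots+b_h)\;,\qquad1\leq i\leq h\;.
$$
This identifies $Z_d$ with $\Z^h$, and $\Lambda_k\cap Z_d$ with the set \eqref{eq:DL}. Fixing $m_{k+1},\ldots,m_h$ amounts to fixing $a_{k+1},\ldots,a_h$. On $Z_d$ the coordinate $a_k$ is determined by the others, and no coefficient in \eqref{eq:rep} depends on it. So omitting the shift $\mv\epsilon_k$ does not change the action of $A_0$.
\end{proof}

\section{Spectral triples}\label{sec:triples}

The same estimate gives the unbounded modules.

\begin{prop}
Let $\lambda:Z_d\to[0,\infty)$ be a Lipschitz function tending to infinity, viewed as a diagonal operator. Then $(A_0,\HH_d\oplus\HH_d,D=\lambda F)$ is an even spectral triple.
\end{prop}

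\begin{proof}
Clearly $D$ has compact resolvent. For a word $x$ of degree zero, the two off-diagonal entries of the commutator with $D$ are $[\lambda,\pi_\mp(x)]\mp\Delta(x)\lambda$. The first term is bounded because $\pi_\mp(x)$ is a bounded weighted shift by a fixed vector. The second is bounded by Proposition~\ref{prop:est}, since $\lambda$ grows at most linearly.
\end{proof}

In the coordinates of Lemma~\ref{lemma:same}, with $h\geq1$, taking for $\lambda$ a function of $\sum_i|m_i|$ and restricting to $\N^h$ gives the triples of \cite[\S6]{DL15}. The choice $\lambda=(\sum_i|m_i|)^{h/\nu}$, with $\nu\geq h$, has metric dimension $\nu$, because the number of points with $\lambda\leq t$ grows like $t^\nu$.

\section{Circle bundles}\label{sec:bundles}

Let $\mv\ell$ be arbitrary again. Let $p$ be a common multiple of the weights, and put $p_i:=p/\ell_i$ and $\zeta_i:=z_i^{p_i}\in A_p$. The inclusion $\OO(\WP_q(\mv\ell))\subset\OO(L_q(p;\mv\ell))$ is a quantum principal $\mathrm U(1)$-bundle if and only if the grading is strong, that is $1\in A_{jp}A_{-jp}$ for all $j\in\Z$ \cite[Thm.~8.1.7]{Mo93}.

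\begin{thm}\label{thm:bundle}
The inclusion $\OO(\WP_q(\mv\ell))\subset\OO(L_q(p;\mv\ell))$ is a quantum principal $\mathrm U(1)$-bundle.
\end{thm}

\begin{proof}
Inserting the identity $1=\sum_iz_iz_i^*$ repeatedly into itself gives $1=\sum_www^*$, where $w$ runs over the words of length $p_0+\ldots+p_n$ in $z_0,\ldots,z_n$. Each such word contains some $z_i$ at least $p_i$ times. The letters commute up to powers of $q$, so $w=\zeta_iw'$ with $w'$ a multiple of a word. Therefore
$$
ww^*=\zeta_i\,(w'w'^*)\,\zeta_i^*\in A_pA_{-p}\;,
$$
and $1\in A_pA_{-p}$. By \eqref{eq:relB} we also have $1=\sum_iq^{2i}z_i^*z_i$, and the same argument gives $1\in A_{-p}A_p$. Inserting these two resolutions of $1$ into themselves gives the claim for every $j$.
\end{proof}

\begin{rem}
By \eqref{eq:Xz} the algebra $R=\C[X_1,\ldots,X_n]$ satisfies $z_iR=Rz_i$, and it contains $z_iz_i^*$ and $z_i^*z_i$. So $w'w'^*\in R$ and $ww^*\in R\,\zeta_i\zeta_i^*$. The proof thus yields $f_i\in R$ with $\sum_if_i\zeta_i\zeta_i^*=1$, and likewise $g_i\in R$ with $\sum_ig_i\zeta_i^*\zeta_i=1$. This is \cite[Prop.~7.1]{DL15}, and the last step of the proof is the recursion for the strong connection in \cite[Thm.~7.3]{DL15}.
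\end{rem}

Choose $u_\alpha\in A_{jp}$ and $v_\alpha\in A_{-jp}$ with $\sum_\alpha u_\alpha v_\alpha=1$. The matrix $E_j:=(v_\alpha u_\beta)$ is an idempotent over $A_0$. It represents the left module $A_{-jp}$, the $j$-th associated line bundle.

\begin{prop}\label{prop:line}
For all $h,d,j$ one has
\begin{equation}\label{eq:RR}
\inner{\FF_h(d),[E_j]}=\#(O_0\cap Z_{d+jp})+(-1)^h\,\#(O_{h+1}\cap Z_{d+jp})\;.
\end{equation}
The bundle of Theorem~\ref{thm:bundle} is not trivial. For $\mv\ell=\mv p^{\,\sharp}$, $p=p_0\cdots p_n$ and $0\leq r_i<p_i$,
$$
\inner{\FF_{h,\mv r},[E_j]}=\binom{-j}{h}\;.
$$
\end{prop}

\begin{proof}
Let $u\in A_e$ and $v\in A_{-e}$. By \eqref{eq:Leibniz}, Proposition~\ref{prop:est} and cyclicity of the trace,
$$
\tau_d(vu)=\Tr_{\HH_d}\big(\Delta(v)\pi_+(u)+\pi_-(v)\Delta(u)\big)
=\Tr_{\HH_{d+e}}\big(\pi_+(u)\Delta(v)+\Delta(u)\pi_-(v)\big)=\tau_{d+e}(uv)\;.
$$
So the pairing is $\tau_d(\sum_\alpha v_\alpha u_\alpha)=\tau_{d+jp}(1)$. The operator $\Delta(1)$ is $1$ on $O_0$, is $(-1)^h$ on $O_{h+1}$, and vanishes elsewhere. This proves \eqref{eq:RR}.

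Take $h=1$ and $d=0$. Then \eqref{eq:RR} equals $-1$ for $j=0$. For $j=1$ it is at most $-2$, because of the points $(p_0,0)$ and $(0,p_1)$. Hence $[E_1]\neq[1]$ and the bundle is not trivial.

For the last formula, count the points \eqref{eq:b}. If $j\leq0$, there are $\binom{-j}{h}$ of them in $O_0$ and none in $O_{h+1}$. If $j\geq1$, there are none in $O_0$ and $\binom{j+h-1}{h}=(-1)^h\binom{-j}{h}$ in $O_{h+1}$.
\end{proof}

The case $h=j=1$ of the last formula is \cite[Prop.~7.5]{DL15}. For equal weights and $j\leq0$ the formula is in \cite{DL10}.

\section{Linear independence in K-homology}\label{sec:Khom}

We pair the modules with spectral projections of the elements $X_j$.

\begin{lemma}\label{lemma:spec}
The spectrum of $X_j$ in $C(S^{2n+1}_q)$ is contained in $\{0\}\cup\{q^{2k}:k\in\N\}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the spectrum, and let $f$ be the distance from the set $q^2\Sigma$. For $i<j$, \eqref{eq:Xz} gives $f(X_j)z_i=z_if(q^2X_j)=0$. Hence $f(X_j)(1-X_j)=\sum_{i<j}f(X_j)z_iz_i^*=0$, which means that $\Sigma\subset\{1\}\cup q^2\Sigma$. Since $\Sigma$ is bounded, the claim follows by iteration.
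\end{proof}

The non-zero spectral values of $X_j$ are therefore isolated, and the corresponding spectral projections lie in $C(\WP_q(\mv\ell))$. For $0\leq s\leq n$ and $\mv c\in\N^s$, let $P_{\mv c}$ be the product over $j=1,\ldots,s$ of the spectral projections of $X_j$ at $q^{2\sigma_j(\mv c)}$. For $s=0$ this is $1$. From \eqref{eq:X} we read off that
\begin{equation}\label{eq:P}
\pi_k(P_{\mv c})=
\begin{cases}
0&\text{if }k<s,\\
\text{the projection onto }\ell^2\{\mv a\in\Lambda_k:(a_0,\ldots,a_{s-1})=\mv c\}&\text{if }k\geq s.
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Let $\mv\ell$ be any weight vector. For each $0\leq h\leq n$, let $I_h\subset\N^h$ be a set of vectors whose degrees are distinct modulo $\ell_h$. Then the classes
$$
[\FF_{h,\mv r}]\in K^0\big(C(\WP_q(\mv\ell))\big)\;,\qquad0\leq h\leq n\;,\quad\mv r\in I_h\;,
$$
are linearly independent over $\Z$. For $\mv\ell=\mv p^{\,\sharp}$ one can take $I_h=\{\mv r:0\leq r_i<p_i\}$, which gives all the modules of \cite{DL15}.
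\end{thm}

\begin{proof}
Let $\mv r\in I_h$ and $\mv c\in I_s$. If $s>h$, then $\pi_\pm(P_{\mv c})=0$ by \eqref{eq:P}, so $\inner{\FF_{h,\mv r},[P_{\mv c}]}=0$.

If $s=h$, only $\pi_h(P_{\mv c})$ is non-zero, and it projects onto the line of points $(\mv c,a_h)$, $a_h\in\Z$. This line meets the hyperplane of degree $\deg\mv r-\ell_h$ in one point if $\deg\mv c\equiv\deg\mv r$ modulo $\ell_h$, that is if $\mv c=\mv r$. Otherwise it misses the hyperplane. So $\inner{\FF_{h,\mv r},[P_{\mv c}]}=(-1)^h\delta_{\mv r,\mv c}$.

The matrix of pairings is thus triangular with $\pm1$ on the diagonal, and the classes are independent.

Let now $\mv\ell=\mv p^{\,\sharp}$ and $i<h$. Then $p_i$ divides $\ell_h$, is prime to $\ell_i$, and $\deg\mv r\equiv\ell_ir_i$ modulo $p_i$. So the class of $\deg\mv r$ modulo $\ell_h$ determines $r_i$ modulo $p_i$. Lemma~\ref{lemma:same} identifies the resulting modules with those of \cite{DL15}.
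\end{proof}

\begin{rem}
The other pairings were not needed, but they also follow from \eqref{eq:P}. For $s\leq h$, the alternating sum $\sum_{k=s}^h(-1)^k\pi_k(P_{\mv c})$ telescopes. Hence $\inner{\FF_h(d),[P_{\mv c}]}$ counts the points of $Z_d$ beginning with $\mv c$, with sign $(-1)^s$ in $O_s$ and sign $(-1)^h$ in $O_{h+1}$.

For the modules of \cite{DL15}, use \eqref{eq:b} with $j=0$. There are no points in $O_{h+1}$, and none in $O_s$ unless $c_i-r_i\in p_i\N$ for all $i<s$. In that case put $N=\sum_{i<s}(c_i-r_i)/p_i$. We must count the negative integers $b_s,\ldots,b_h$ with sum $-1-N$, and the pairing is $(-1)^s\binom{N}{h-s}$. This is \cite[Thm.~9.1]{DL15}.
\end{rem}

Modulo $\ell_h$, the degrees of the vectors in $\N^h$ fill a subgroup of order $\ell_h/\gcd(\ell_0,\ldots,\ell_h)$. By the proof of Theorem~\ref{thm:main}, for every weight vector both $K_0$ and $K^0$ of $C(\WP_q(\mv\ell))$ contain a free abelian group of rank
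$$
\sum_{h=0}^n\frac{\ell_h}{\gcd(\ell_0,\ldots,\ell_h)}\;.
$$
For $\mv\ell=\mv p^{\,\sharp}$ this is the number $1+\sum_{h=1}^np_0\cdots p_{h-1}$ of \cite{DL15}. When each $\ell_h$ with $h\geq1$ is prime to an earlier weight, it is $1+\ell_1+\ldots+\ell_n$, the rank of $K_0$ found in \cite{BS18}.

\begin{thebibliography}{AKL16}

\bibitem[AKL16]{AKL16}
F.~Arici, J.~Kaad and G.~Landi, \emph{Pimsner algebras and Gysin sequences from principal circle actions}, J. Noncommut. Geom. 10 (2016), 29--64; arXiv:1409.5335.

\bibitem[BF12]{BF12}
T.~Brzezi\'nski and S.A.~Fairfax, \emph{Quantum teardrops}, Commun. Math. Phys. 316 (2012), 151--170; arXiv:1107.1417.

\bibitem[BF15]{BF15}
T.~Brzezi\'nski and S.A.~Fairfax, \emph{Notes on quantum weighted projective spaces and multidimensional teardrops}, J. Geom. Phys. 93 (2015), 1--10; arXiv:1412.3586.

\bibitem[BS18]{BS18}
T.~Brzezi\'nski and W.~Szyma\'nski, \emph{The $C^*$-algebras of quantum lens and weighted projective spaces}, J. Noncommut. Geom. 12 (2018), 195--215; arXiv:1603.04678.

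\bibitem[CP07]{CP07}
P.S.~Chakraborty and A.~Pal, \emph{Torus equivariant spectral triples for odd dimensional quantum spheres coming from $C^*$-extensions}, Lett. Math. Phys. 80 (2007), 57--68; arXiv:math/0701738.

\bibitem[Co94]{Co94}
A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem[DL10]{DL10}
F.~D'Andrea and G.~Landi, \emph{Bounded and unbounded Fredholm modules for quantum projective spaces}, J. K-Theory 6 (2010), 231--240; arXiv:0903.3553.

\bibitem[DL15]{DL15}
F.~D'Andrea and G.~Landi, \emph{Quantum weighted projective and lens spaces}, Commun. Math. Phys. 340 (2015), 325--353; arXiv:1410.4508.

\bibitem[HS02]{HS02}
J.H.~Hong and W.~Szyma\'nski, \emph{Quantum spheres and projective spaces as graph algebras}, Commun. Math. Phys. 232 (2002), 157--188.

\bibitem[Ke78]{Ke78}
G.~Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. 29 (1978), 310--396.

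\bibitem[Mo93]{Mo93}
S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series 82, Amer. Math. Soc., 1993.

\bibitem[VS91]{VS91}
L.L.~Vaksman and Ya.S.~Soibelman, \emph{Algebra of functions on the quantum group $SU(n+1)$ and odd-dimensional quantum spheres}, Leningrad Math. J. 2 (1991), 1023--1042.

\end{thebibliography}

\end{document}
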